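\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\tm}{\widetilde m}
\newcommand{\hm}{\widehat m}
\newcommand{\te}{\widetilde e}
\newcommand{\he}{\widehat e}
\newcommand{\bd}{\bar\partial}
\newcommand{\Lap}{\widetilde\Delta_h}
\allowdisplaybreaks

\title{Unconditional Optimal Error Estimates for High-Order Normalized Tangent Plane Finite Element Methods on Unstructured Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
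We analyze linearly implicit tangent plane finite element methods with nodal projection for the harmonic map heat flow into a compact manifold and for the Landau--Lifshitz--Gilbert equation. The methods combine the $k$-step backward difference formula, $1\le k\le6$, with Lagrange elements of any degree $r\ge1$ on an arbitrary quasi-uniform mesh of a convex polytope, with or without mass lumping. For sufficiently smooth solutions we prove the optimal rates $O(\tau^k+h^{r+1})$ in $\ell^\infty(0,T;L^2)$ and $O(\tau^k+h^r)$ in $\ell^\infty(0,T;H^1)$, with no relation between the time step $\tau$ and the mesh size $h$. This extends and strengthens a theorem of Cai and Yang for $k=r=1$ on Cartesian meshes. Two provisos appear. If $k\ge3$, the ratio of precession to damping must lie within the stability angle of the formula, and we prove that this threshold is sharp. If $r\ge3$ and the mass is not lumped, an explicit correction term is needed: without it the spatial $L^2$ rate is $h^3$, and an example shows that this cannot be improved in general. The proof uses a moving frame to reduce the error equation to a constant-coefficient problem.
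\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$, $d\in\{1,2,3\}$, be a bounded convex polytope, let $T>0$, and let $\Nn\subset\R^\ell$ be a smooth compact $q$-dimensional submanifold without boundary. We consider maps $m:\Omega\times[0,T]\to\Nn$ with
\begin{align}
\alpha\,\partial_tm+\beta J(m)\partial_tm&=\Delta m+\A(m)&&\text{in }\Omega\times(0,T],\label{pde}\\
\partial_{\mathbf n}m&=0&&\text{on }\partial\Omega\times(0,T],\\
m&=m_0&&\text{in }\Omega\times\{0\}.\label{ic}
\end{align}
Here $\alpha>0$, $\beta\in\R$, and
\[
\A(m)=\sum_{a,b=1}^\ell(\nabla m_a\cdot\nabla m_b)A^{ab}(m).
\]
The $A^{ab}$ are smooth normal fields on $\Nn$ such that $-\sum\xi_a\xi_bA^{ab}$ is the second fundamental form on tangent vectors $\xi$. Let $P(y)$ be the orthogonal projection onto $T_y\Nn$. If $\beta\ne0$, then $J$ is a smooth matrix field with $J^\top=-J$ and $J^2=-P$. If $\beta=0$, we put $J=0$.

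For $\alpha=1$ and $\beta=0$ this is the harmonic map heat flow. For $\Nn=\mathbb S^2$, $A^{ab}(y)=\delta_{ab}y$ and $J(y)\xi=y\times\xi$ it is the Landau--Lifshitz--Gilbert (LLG) equation
\[
\alpha\,\partial_tm+\beta\,m\times\partial_tm=\Delta m+|\nabla m|^2m .
\]

The tangent plane scheme of Alouges \cite{Alouges} solves one linear system per step for a velocity that is tangent at the nodes, and then projects the updated nodal values onto the sphere. Most error estimates for such methods omit the projection. Feischl and Tran \cite{FT} and Bartels, Kov\'acs and Wang \cite{BKW} proved first-order bounds in that setting. Akrivis, Feischl, Kov\'acs and Lubich \cite{AFKL} treated backward difference formulae (BDF) of order $k\le5$ with an averaged tangency constraint and obtained the $H^1$ rate $O(\tau^k+h^r)$. They require $\tau^k\le ch^{1/2}$ for $k\le2$. For $k=3,4,5$ they require $r\ge2$, $\tau\le ch$, and $\alpha/|\beta|>0.0913$, $0.4041$, $4.4348$, respectively. The normalized variant is left aside in \cite[Remark 2.1]{AFKL}. Generalized BDF schemes with reduced restrictions on the damping are studied in \cite{HLLS}.

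When the constraint is restored at the nodes, the known estimates usually need a lower bound on the time step. Gui, Li and Wang \cite{GLW} assume $\tau\ge ch^{r+1}$ for a lumped tensor-product method. Bai, Gui and Li \cite{BGL} assume $\tau^k\ge ch^{r+1}$ for multistep projection methods into general surfaces. For the normalized tangent plane scheme, An, Li and Sun \cite{ALS} proved the optimal $H^1$ rate when $h^{7/4}\lesssim\tau\lesssim h$. For the nonlinear midpoint scheme, Soenjaya \cite{Soenjaya} obtained the $H^1$ rate $O(\tau^2+h)$ without a step restriction.

The closest work is that of Cai and Yang \cite{CY}. For the heat flow into $\mathbb S^2$ they proved the rates $O(\tau+h^2)$ in $\ell^\infty(L^2)$ and $O(\tau+h)$ in $\ell^2(H^1)$ with no coupling condition. Their method uses multilinear elements on Cartesian meshes, with nodal quadrature in both the mass and the stiffness terms. They name the LLG equation and higher-order schemes as the next problems. Subsequently, Huang, Li, Li, Wang and Yang \cite{HLLWY} treated the LLG equation with lumped linear elements. They assume an approximate parallelogram property of the mesh and $h^2\lesssim\tau\lesssim h^{\epsilon_0}$, or $h^2\lesssim\tau\lesssim h^{1+\epsilon_0}$ in three dimensions.

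In this paper we prove unconditional optimal estimates for the following family of schemes. Define the BDF and extrapolation coefficients by
\[
\delta(\zeta)=\sum_{i=1}^k\frac{(1-\zeta)^i}{i}=\sum_{j=0}^k\delta_j\zeta^j,\qquad
1-(1-\zeta)^k=\sum_{j=1}^k\gamma_j\zeta^j .
\]
Let $S_h$ be a Lagrange space of degree $r$, with node set $\mathcal Z$ and interpolation operator $I_h$. Let $(\cdot,\cdot)_h$ and $a_h(\cdot,\cdot)$ be the mass and stiffness forms, computed exactly or by quadrature. For $y\in S_h^\ell$ with nodal values in $\Nn$, put
\begin{align*}
T_h(y)&=\{w\in S_h^\ell:\ w(z)\in T_{y(z)}\Nn\ \text{ for all }z\in\mathcal Z\},\\
b_h(y;v,w)&=\alpha(v,w)_h+\beta\big((I_hJ(y))v,w\big)_h,\\
c_h(y;w)&=\sum_{a,b}\big((\nabla y_a\cdot\nabla y_b)\,I_hA^{ab}(y),w\big)_h .
\end{align*}
Let $\Pi$ be the nearest-point projection onto $\Nn$, and fix $\kappa\in\{0,1\}$. For $n\ge k$, the scheme determines $v_h^n\in T_h(\hm_h^n)$ and $m_h^n$ by
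\begin{gather}
\hm_h^n=I_h\Pi\Big(\sum_{j=1}^k\gamma_jm_h^{n-j}\Big),\qquad
\delta_0\tm_h^n+\sum_{j=1}^k\delta_jm_h^{n-j}=\tau v_h^n,\label{s1}\\
b_h(\hm_h^n;v_h^n,w)+a_h(\tm_h^n,w)=\kappa\,c_h(\hm_h^n;w)\qquad\forall w\in T_h(\hm_h^n),\label{s2}\\
m_h^n=I_h\Pi(\tm_h^n).\label{s3}
\end{gather}

The choice $\kappa=0$ gives the usual normalized tangent plane method. On the sphere, the term added for $\kappa=1$ is $(|\nabla\hm_h^n|^2\hm_h^n,w)_h$. It vanishes under mass lumping, and it affects the rates only for $r\ge3$. The loss of consistency caused by nodal tangency at higher degree, and the idea of repairing it by a correction term, are discussed in \cite[Remark 2.2]{AFKL}. A different correction is proposed there for the unnormalized scheme, and its $H^1$ convergence is stated without proof.

The analysis in \cite{CY} rests on the fact that the projection does not increase the error in the lumped $L^2$ norm. This mechanism is unavailable for a consistent mass matrix, for $k\ge2$, and for a general target. We replace it by three observations.

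First, the normal component of the predictor $\tm_h^n$ is determined at each node by its tangential component and the previous values. To first order it does not depend on the previous values; see \eqref{forget}. Projection errors therefore decay geometrically from step to step, however small $\tau$ is.

Second, every Lagrange stiffness matrix is a difference operator that obeys a product rule. Hence it commutes with a frame along the exact solution, up to a first-order operator. No sign condition or superconvergence property is involved.

Third, in a suitable frame $\alpha+\beta J(m)$ becomes the constant $\alpha+\mathrm i\beta$. The tangential error then solves a perturbed constant-coefficient equation, and Parseval's identity gives stability up to the exact BDF angle.

The use of moving frames for the continuous LLG equation is known; see Melcher \cite{Melcher}. The Fourier approach to BDF stability is classical; see \cite{Lubich,KLL}. From \cite{CY} we take the use of nodal difference identities, and the device of bounding the discrete Laplacian of the error by the smaller of two estimates.

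Section~\ref{sec2} describes the discrete setting, and Section~\ref{sec3} contains the results. The error estimate is proved in Section~\ref{sec4}. Energy decay and sharpness are proved in Section~\ref{sec5}, and Section~\ref{sec6} concludes. Three auxiliary lemmas are proved in the appendices.

\section{Preliminaries and equivalent formulations}\label{sec2}
\subsection{Notations}
We write $(\cdot,\cdot)$ and $\norm\cdot$ for the $L^2(\Omega)$ inner product and norm. Constants $c,C>0$ do not depend on $h$, $\tau$ or the time level, and $\simeq$ denotes equivalence up to such constants. We assume $h,\tau\le1$ and put
\[
t_n=n\tau,\qquad N=\lfloor T/\tau\rfloor,\qquad d_tf^n=\frac{f^n-f^{n-1}}\tau,\qquad \bd f^n=\frac1\tau\sum_{j=0}^k\delta_jf^{n-j}.
\]
Since $\delta(1)=0$, the quantity $\bd f^n$ is a fixed linear combination of $d_tf^n,\dots,d_tf^{n-k+1}$.

For $k\le6$, the polynomial $\delta(\zeta)/(1-\zeta)$ has no zero in $|\zeta|\le1$, and
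\begin{equation}\label{angle}
\sup_{|\zeta|<1}|\arg\delta(\zeta)|=\pi-\theta_k .
\end{equation}
Here $\theta_1=\theta_2=90^\circ$, and $\theta_3,\dots,\theta_6\approx86.03^\circ,73.35^\circ,51.84^\circ,17.84^\circ$; see \cite[Section V.2]{HW}.

Put $Q=I-P$ and $B=\alpha I+\beta J$. We extend $P,Q,J,A^{ab}$ from $\Nn$, and $\Pi$ from a tubular neighborhood of $\Nn$, to smooth functions on $\R^\ell$ with bounded derivatives. Recall that $\Pi'(y)=P(y)$ for $y\in\Nn$, and that $x-\Pi(x)$ is normal to $\Nn$ at $\Pi(x)$ for $x$ near $\Nn$.

\subsection{The discrete settings}\label{setting}
The meshes $\mathscr T_h$ are conforming, shape-regular and quasi-uniform. Their elements $K$ are affine images of the unit simplex or of the unit cube. The local space $\mathbb P(K)$ is the image of $\mathbb P_r$ or $\mathbb Q_r$, respectively. The nodes of the continuous Lagrange space $S_h$ are the images of fixed reference nodes, for instance equispaced or Gauss--Lobatto nodes. The nodal basis is $\{\varphi_z\}$. We use the standard interpolation and inverse estimates \cite[Chapter 4]{BS} freely.

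We call an integration rule \emph{admissible} if it is exact integration, or if it is mapped from a fixed reference quadrature rule with the following properties:
\begin{itemize}
\item its weights are positive;
\item it integrates $fg$ exactly for $f\in\mathbb P_{r-1}$ and $g\in\mathbb P(K)$;
\item no nonzero $g\in\mathbb P(K)$ vanishes at all of its points.
\end{itemize}
The vertex rule for $\mathbb P_1$ and the $(r+1)^d$-point Gauss--Lobatto rule for $\mathbb Q_r$ are examples.

The forms $(f,g)_h$ and $a_h(f,g)$ are obtained from $(f,g)$ and $(\nabla f,\nabla g)$ by two admissible rules, which may differ. By scaling, $|(f,g)_h|\le C\norm f\norm g$ for piecewise polynomials of bounded degree. On $S_h$ we have $\norm f_h:=(f,f)_h^{1/2}\simeq\norm f$ and $a_h(f,f)\simeq\norm{\nabla f}^2$.

Let $\mathscr P_j$ be the elementwise $L^2$ projection onto $\mathbb P_j$. On $\mathbb P(K)\times\mathbb P(K)$ the quadrature error vanishes when either factor lies in $\mathbb P_{r-1}$. Hence, if $f$ and $g$ belong to $\mathbb P(K)$ on each $K$ and $1/p+1/p'=1$,
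\begin{equation}\label{quad}
|(f,g)_h-(f,g)|\le C\norm{f-\mathscr P_{r-1}f}_{L^p}\norm{g-\mathscr P_0g}_{L^{p'}} .
\end{equation}
The same bound, with $\nabla f$ and $\nabla g$ on the right, holds for $a_h(f,g)-(\nabla f,\nabla g)$.

Define $\Lap$ and a scale of norms on $S_h$ by
\[
(\Lap f,g)_h=-a_h(f,g),\qquad \norm f_{i,h}^2=\big((I-\Lap)^if,f\big)_h,\quad i=-1,0,1,2.
\]
Then $\norm f_{1,h}\simeq\norm f_{H^1}$ and $h\norm f_{i+1,h}\le C\norm f_{i,h}$. The norms $\norm\cdot_{-1,h}$ and $\norm\cdot_{1,h}$ are dual with respect to $(\cdot,\cdot)_h$.

\subsection{Nodal differences}
From now on we identify a finite element function with its nodal values. \emph{Products and compositions of such functions are formed node by node}, so that $I_h$ is omitted. The exceptions are the integrands of $b_h$ and $c_h$ and the proof of Lemma~\ref{trunc}, where products are pointwise and $I_h$ is written out.

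Write $z'\sim z$ if the two nodes lie in a common element; this includes $z'=z$. Define
\begin{gather*}
\ip{f,g}=h^d\sum_zf(z)\cdot g(z),\qquad |f|_p=\Big(h^d\sum_z|f(z)|^p\Big)^{1/p},\qquad |f|_\infty=\max_z|f(z)|,\\
f^*(z)=\max_{z'\sim z}|f(z')|,\qquad Df(z)=h^{-1}\max_{z'\sim z}|f(z')-f(z)|,\qquad Lf(z)=h^{-d}a_h(f,\varphi_z).
\end{gather*}
Then $a_h(f,g)=\ip{Lf,g}$. Scaling and duality give
\[
|f|_p\simeq|f^*|_p\simeq\norm f_{L^p},\qquad |Df|_p\simeq\norm{\nabla f}_{L^p},\qquad |Lf|_p\le C\norm{\Lap f}_{L^p}.
\]
Moreover, $\norm f_{L^\infty(K)}\le Cf^*(z)$ and $\norm{\nabla f}_{L^\infty(K)}\le CDf(z)$ for each node $z$ of $K$.

Since $a_h$ annihilates constants,
\[
Lf(z)=\sum_{z'\sim z}l_{zz'}\big(f(z')-f(z)\big),\qquad |l_{zz'}|\le Ch^{-2}.
\]
Expanding the differences gives, at every node,
\begin{align}
D(fg)&\le|f|_\infty Dg+|g|\,Df,& |L(fg)-f\,Lg-(Lf)g|&\le C\,Df\,Dg,\label{prod}\\
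D\Psi(f)&\le C\,Df,& |L\Psi(f)-\Psi'(f)Lf|&\le C\,(Df)^2 .\label{chain}
\end{align}
For \eqref{chain} it suffices that $\Psi'$ and $\Psi''$ are bounded on a convex set containing the values $f(z')$, $z'\sim z$.

We call a nodal function $G$ \emph{regular} if $|G|_\infty+|DG|_\infty+|LG|_3\le C$. By \eqref{chain}, a smooth function of regular functions is regular.

\begin{lemma}\label{comm}
If $G$ is a regular matrix field, then
\[
|a_h(f,Gg)-a_h(G^\top f,g)|\le C\norm f_{i,h}\norm g_{1-i,h},\qquad i=0,1.
\]
\end{lemma}
\begin{proof}
The difference equals $\ip{f,L(Gg)-GLg}$. By \eqref{prod} and $H^1\subset L^6$,
\[
|L(Gg)-GLg|_2\le|LG|_3|g|_6+C|DG|_\infty|Dg|_2\le C\norm g_{1,h}.
\]
This proves the case $i=0$. For $i=1$, exchange $(f,g,G)$ with $(g,f,G^\top)$.
\end{proof}

\subsection{The equivalent schemes}\label{equiv}
Suppose that the mass is lumped, that is, the points of the mass rule are the nodes. Then $c_h(y;w)=0$ for $w\in T_h(y)$, so the schemes with $\kappa=0$ and $\kappa=1$ coincide. Equation \eqref{s2} becomes the nodal identity
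\[
v_h^n=\frac1{\alpha^2+\beta^2}\big(\alpha P(\hm_h^n)-\beta J(\hm_h^n)\big)\Lap\tm_h^n .
\]
Let $\Nn=\mathbb S^2$ and $k=r=1$, so that $\hm_h^n=m_h^{n-1}$. On a Cartesian mesh, with $\alpha=1$, $\beta=0$ and the vertex rule in both forms, this is the scheme of \cite{CY}. With lumped $\mathbb P_1$ elements it is the scheme of \cite{HLLWY}. With $\mathbb P_1$ elements, exact integration and $\kappa=0$, the method \eqref{s1}--\eqref{s3} is the $\theta$-scheme of \cite{Alouges} with $\theta=1$.

\section{Main results}\label{sec3}
\begin{lemma}[Unique solvability]\label{solv}
Whenever $\hm_h^n$ is defined, \eqref{s1}--\eqref{s2} has a unique solution $v_h^n\in T_h(\hm_h^n)$.
\end{lemma}
\begin{proof}
The matrix $I_hJ(\hm_h^n)$ is skew-symmetric. The quadratic form of the linear system for $v_h^n$ is therefore $\alpha\norm v_h^2+\tau\delta_0^{-1}a_h(v,v)$, which is positive definite.
\end{proof}

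Define the spatial order $s$ and the two rates by
\[
s=\begin{cases}r,&\kappa=1,\\ \min\{r,2\},&\kappa=0,\end{cases}
\qquad \eta_0=\tau^k+h^{s+1},\qquad \eta_1=\tau^k+h^s .
\]
The starting values $m_h^0,\dots,m_h^{k-1}$ have nodal values in $\Nn$. We assume that $e^j=m_h^j-I_hm(t_j)$ satisfies, for $i=0,1$ and a fixed $C_0$,
\begin{equation}\label{start}
\max_{0\le j<k}\norm{e^j}_{i,h}+\tau^{1/2}\max_{1\le j<k}\norm{d_te^j}_{i-1,h}\le C_0\eta_i,\qquad
\max_{0\le j<k}\norm{\Lap e^j}_{L^3}\le C_0 .
\end{equation}
Empty maxima are zero. The choice $m_h^j=I_hm(t_j)$ is always allowed.

\begin{theorem}[Unconditional error estimates]\label{main}
Let $1\le k\le6$, $r\ge1$, and
\begin{equation}\label{sector}
\arctan(|\beta|/\alpha)<\theta_k .
\end{equation}
Assume \eqref{start}, and let the solution of \eqref{pde}--\eqref{ic} satisfy
\begin{equation}\label{reg}
m\in L^\infty(0,T;H^{s+2})\cap W^{1,\infty}(0,T;H^{s+1})\cap W^{k,\infty}(0,T;H^2)\cap W^{k+1,\infty}(0,T;L^2).
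\end{equation}
There are $\tau_0,h_0,C>0$ such that, for all $\tau\le\tau_0$ and all $h\le h_0$, every projection in \eqref{s1}--\eqref{s3} is well defined and
\begin{align}
\max_{0\le n\le N}\norm{m_h^n-m(t_n)}_{L^2}&\le C(\tau^k+h^{s+1}),\label{L2}\\
\max_{0\le n\le N}\norm{m_h^n-m(t_n)}_{H^1}&\le C(\tau^k+h^{s}).\label{H1}
\end{align}
\end{theorem}

The rates are thus optimal for the corrected scheme and for every lumped scheme. For the uncorrected scheme they are optimal when $r\le2$. For $k=r=1$, \eqref{reg} is the regularity assumed in \cite{CY}. Hence Theorem~\ref{main} contains the error theorem of that paper and improves its $\ell^2(H^1)$ bound to an $\ell^\infty(H^1)$ bound.

Condition \eqref{sector} is void for the harmonic map flow and for $k\le2$. Otherwise it reads $\alpha/|\beta|>\cot\theta_k$, with the following approximate values.
\begin{center}
\begin{tabular}{lcccc}
\hline
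 &$k=3$&$k=4$&$k=5$&$k=6$\\ \hline
Theorem \ref{main}&0.0694&0.2990&0.7858&3.107\\
unnormalized scheme of \cite{AFKL}&0.0913&0.4041&4.4348&not covered\\ \hline
\end{tabular}
\end{center}

Energy decay under the nodal projection is usually derived from a sign condition on the stiffness matrix \cite{Bartels,CY}. For smooth solutions no such condition is needed.

\begin{corollary}[Discrete energy decay]\label{energy}
In Theorem~\ref{main}, let $k=1$ and $\kappa=0$. After decreasing $\tau_0$ independently of $h$, we have
\[
\tfrac12a_h(m_h^n,m_h^n)+\tfrac\alpha2\tau\norm{v_h^n}_h^2\le\tfrac12a_h(m_h^{n-1},m_h^{n-1}),\qquad1\le n\le N.
\]
\end{corollary}

Neither the angle in \eqref{sector} nor the value of $s$ for $\kappa=0$ can be increased.

\begin{theorem}[Sharpness]\label{sharp}
Let $\Nn=\mathbb S^2$.

{\rm(i)} Let $3\le k\le6$ and $\arctan(|\beta|/\alpha)>\theta_k$, and let $m$ be constant. Fix $p>0$ and any discretization from Section~\ref{setting}. For all small $h$ there are $\tau\simeq h^2$ and starting values satisfying \eqref{start} and $|e^j|_\infty\le h^p$, for which either some projection is undefined or
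\[
\max_{n\le N}\norm{m_h^n-m}\ge ch^{d/2}.
\]
In particular, the conclusion of Theorem~\ref{main} fails.

{\rm(ii)} Let $\Omega=(0,\pi)$, $\alpha=1$, $\beta=0$, and $m=(\cos\psi,\sin\psi,0)$ with $\psi=e^{-t}\cos x$. Use cubic elements with equispaced nodes on a uniform mesh, exact integration, $\kappa=0$, any $k\le6$, and $m_h^j=I_hm(t_j)$ for $j<k$. If $\tau^k\le h^3$ and $h$ is small, then
\[
\max_{n\le N}\norm{m_h^n-m(t_n)}\ge ch^3,\qquad\max_{n\le N}\norm{m_h^n-m(t_n)}_{H^1}\ge ch^2 .
\]
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{sec4}
The unknown of the proof is the tangential part $u^n$ of the predictor error, written in a frame. From any small sequence $u$ we rebuild functions that satisfy \eqref{s1}, \eqref{s3} and the tangency constraint. The remaining equation \eqref{s2} becomes a fixed-point problem for $u$. We solve it in a set of size $O(\eta_1)$, which gives \eqref{H1}. The same equation, estimated in a weaker norm, then gives \eqref{L2}.

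We drop the subscript $h$ from $m_h^n,\tm_h^n,\hm_h^n,v_h^n$, and put
\[
\mu=I_hm,\qquad\mu^n=\mu(t_n),\qquad P^n=P(\mu^n).
\]
By \eqref{reg}, $m$ is Lipschitz continuous on $\overline\Omega\times[0,T]$. By weak continuity, the bounds for $m$ in $H^{s+2}$ and for $\partial_tm$ in $H^{s+1}$ hold at every $t$, and so does the equation.

\subsection{Some useful lemmas}
The next three lemmas are proved in Appendices~\ref{appA}--\ref{appC}. Define $R_h:H^1\to S_h$ by
\[
a_h(R_hf,\phi)+(R_hf,\phi)=(\nabla f,\nabla\phi)+(f,\phi)\qquad\forall\phi\in S_h.
\]

\begin{lemma}\label{ritz}
For $1\le j\le r$ and $f\in H^{j+1}$,
\begin{equation}\label{ritzest}
\norm{f-R_hf}+h\norm{f-R_hf}_{H^1}\le Ch^{j+1}\norm f_{H^{j+1}} .
\end{equation}
For $f\in S_h$,
\begin{equation}\label{sob}
\norm f_{W^{1,6}}\le C\norm f_{2,h},\qquad |f|_\infty\le C\norm f_{W^{1,4}}\le C\norm f_{1,h}^{1/4}\norm f_{2,h}^{3/4}.
\end{equation}
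If $f\in H^3$ and $\partial_{\mathbf n}f=0$, then $I_hf$ is regular, with bound $C\norm f_{H^3}$. In particular, $\mu^n$ and $P^n$ are regular.
\end{lemma}

\begin{lemma}\label{frame}
There are a Lipschitz map $F:\overline\Omega\times[0,T]\to\R^{\ell\times q}$ and a constant normal matrix $B_0$, with eigenvalues in $\{\alpha\pm\mathrm i\beta\}$, such that
\[
F^\top F=I,\qquad FF^\top=P(m),\qquad F^\top B(m)F=B_0,
\]
and $F^n=I_hF(t_n)$ is regular, uniformly in $n$.
\end{lemma}

On each element, $F^n$ and $I_hB(\mu^n)$ are within $O(h)$ of their values at any one node. Replacing them by those values shows that
\begin{equation}\label{freeze}
\begin{aligned}
|b_h(\mu^n;F^nf,F^ng)-(B_0f,g)_h|&\le Ch\norm f\norm g,\\
|((F^n)^\top f,g)_h-(f,F^ng)_h|&\le Ch\norm f\norm g .
\end{aligned}
\end{equation}
Multiplication by $F^n$ or $(F^n)^\top$ is bounded in $\norm\cdot_{0,h}$ and $\norm\cdot_{1,h}$ by \eqref{prod}. By \eqref{freeze}, duality and $h\norm f\le C\norm f_{-1,h}$, it is also bounded in $\norm\cdot_{-1,h}$.

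\begin{lemma}\label{linear}
Assume \eqref{sector}. Let $u^n,f^n\in S_h^q$ satisfy
\begin{equation}\label{lin}
B_0\bd u^n+(I-\Lap)u^n=f^n,\qquad k\le n\le N.
\end{equation}
Then, for $i=0,1$ and $k\le n\le N$,
\begin{multline*}
\max_{k\le j\le n}\norm{u^j}_{i,h}^2+\tau\sum_{j=k}^n\big(\norm{d_tu^j}_{i-1,h}^2+\norm{u^j}_{i+1,h}^2\big)\\
\le C\tau\sum_{j=k}^n\norm{f^j}_{i-1,h}^2+C\sum_{j=0}^{k-1}\norm{u^j}_{i,h}^2+C\tau\sum_{j=1}^{k-1}\norm{d_tu^j}_{i-1,h}^2 .
\end{multline*}
\end{lemma}

\subsection{Truncation error estimates}
We compare the predictor with $M=R_hm+\chi$. If $\kappa=1$ or $r=1$, we take $\chi=0$. If $\kappa=0$ and $r\ge2$, we define $\chi(t)\in S_h^\ell$ by
\begin{equation}\label{chi}
a_h(\chi,\phi)+(\chi,\phi)=-\Gamma(\phi)\quad\forall\phi\in S_h^\ell,\qquad\Gamma(\phi):=\big(\A(m),I_h(P(m)\phi)\big).
\end{equation}
Put $\rho=M-\mu$. A superscript $n$ denotes evaluation at $t_n$.

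\begin{lemma}\label{trunc}
Uniformly in time,
\begin{gather}
\norm\chi+\norm\rho+\norm{\partial_t\rho}\le Ch^{s+1},\qquad |\rho|_\infty+|\partial_t\rho|_\infty\le Ch^{1/2},\qquad|D\rho|_6+|L\rho|_3\le C,\label{rho}\\
\norm{\bd M^n-I_h\partial_tm(t_n)}\le C\eta_0,\label{timecons}\\
|b_h(\mu;I_h\partial_tm,w)+a_h(M,w)-\kappa c_h(\mu;w)|\le Ch^{s+1}\norm w_{H^1}\qquad\forall w\in T_h(\mu).\label{cons}
\end{gather}
\end{lemma}
\begin{proof}
In this proof, products are pointwise. For $1\le j\le r$, $G\in H^{j+1}$ and $\phi\in S_h$,
\begin{equation}\label{super}
\norm{I_h(G\phi)-G\phi}_{L^1}\le Ch^{j+1}\norm G_{H^{j+1}}\norm\phi_{H^j(\mathscr T_h)},
\end{equation}
where the last norm is taken elementwise. To see this, subtract from $G$ its mean $G_K$ on $K$, which does not change the left side. The Leibniz rule, Poincar\'e's inequality and inverse estimates give
\[
|(G-G_K)\phi|_{H^{j+1}(K)}\le C\norm G_{H^{j+1}(K)}\norm\phi_{W^{j,\infty}(K)}\le Ch^{-d/2}\norm G_{H^{j+1}(K)}\norm\phi_{H^j(K)}.
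\]
Now apply the $L^2(K)$ interpolation estimate, multiply by $|K|^{1/2}$, and sum over $K$.

Since $\A(m)$ is normal, $\Gamma(\phi)=(\A(m),I_h(P(m)\phi)-P(m)\phi)$. Suppose that $\kappa=0$ and $r\ge2$, so that $s=2$. Then $\A(m)$ and $\partial_t\A(m)$ are bounded in $L^\infty$, while $P(m)$ and $\partial_tP(m)$ are bounded in $H^3$. Hence
\[
|\Gamma(\phi)|+|\partial_t\Gamma(\phi)|\le Ch^3\norm\phi_{H^2(\mathscr T_h)} .
\]
Let $\psi-\Delta\psi=\chi$ with $\partial_{\mathbf n}\psi=0$. Since $\Omega$ is convex, $\norm\psi_{H^2}\le C\norm\chi$ \cite[Theorem 3.2.1.3]{Grisvard}. By \eqref{ritzest} and an inverse estimate for $R_h\psi-I_h\psi$, we have $\norm{R_h\psi}_{H^2(\mathscr T_h)}\le C\norm\psi_{H^2}$. Therefore
\[
\norm\chi^2=a_h(R_h\psi,\chi)+(R_h\psi,\chi)=-\Gamma(R_h\psi)\le Ch^3\norm\chi .
\]
The same argument applies to $\partial_t\chi$. With \eqref{ritzest}, this proves the first bound in \eqref{rho} in all cases.

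The other bounds in \eqref{rho} follow by inverse estimates, except that for $|L\rho|_3$ when $s=1$. In that case $\ip{LM,\phi}=(m-\Delta m-M,\phi)$, so $|LM|_3\le C$, and $\mu$ is regular. Estimate \eqref{timecons} follows from $\norm{\partial_t(M-m)}\le Ch^{s+1}$ and $\norm{\bd m(t_n)-\partial_tm(t_n)}\le C\tau^k$.

We turn to \eqref{cons}. If $f$ and $g$ are bounded in $H^{s+1}$, then $\norm{(I_hf)(I_hg)-I_h(fg)}\le Ch^{s+1}$. Applying \eqref{quad} to $I_h(fg)$ and $w$ gives
\begin{equation}\label{qprod}
|((I_hf)(I_hg),w)_h-(fg,w)|\le Ch^{s+1}\norm w_{H^1}.
\end{equation}
Use this with $B(m)$ and $\partial_tm$. The equation and the definition of $R_h$ then yield
\[
b_h(\mu;I_h\partial_tm,w)+a_h(R_hm,w)=(\A(m),w)+O(h^{s+1}\norm w_{H^1}).
\]
For $w\in T_h(\mu)$ we have $(\A(m),w)=\Gamma(w)$. If $\kappa=0$ and $r=1$, this is $O(h^2\norm w_{H^1})$ by \eqref{super}. If $\kappa=0$ and $r\ge2$, then $a_h(\chi,w)$ cancels it up to $(\chi,w)=O(h^3\norm w)$.

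Finally, let $\kappa=1$. At each node $w(z)\cdot A^{ab}(m(z))=0$, and $A^{ab}(m)$ is Lipschitz. Thus
\begin{equation}\label{orth}
\norm{(I_hA^{ab}(m))\cdot w}_{L^\infty(K)}\le Ch\norm w_{L^\infty(K)}\qquad\forall w\in T_h(\mu).
\end{equation}
The functions $\nabla\mu_a\cdot\nabla\mu_b$ and $I_h(\nabla m_a\cdot\nabla m_b)$ differ by $O(h^s)$ in $L^2$. By \eqref{orth}, replacing the former by the latter changes $c_h(\mu;w)$ by $O(h^{s+1}\norm w)$. Now \eqref{qprod} gives $c_h(\mu;w)=(\A(m),w)+O(h^{s+1}\norm w_{H^1})$.
\end{proof}

\subsection{Nodal reconstruction and consequences}
For $y,\sigma,x_1,\dots,x_k\in\R^\ell$, put
\begin{gather*}
\widehat x=\Pi\Big(\sum_{j=1}^k\gamma_j\Pi(x_j)\Big),\qquad\overline x=-\frac1{\delta_0}\sum_{j=1}^k\delta_j\Pi(x_j),\\
\Phi(y,\sigma,x_1,\dots,x_k)=y+\big(P(y)+Q(\widehat x)\big)^{-1}\big(\sigma+Q(\widehat x)(\overline x-y)\big).
\end{gather*}
On the compact set $\Sigma=\{(y,0,y,\dots,y):y\in\Nn\}$ we have $\widehat x=\overline x=y$, so $\Phi$ is smooth near $\Sigma$.

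Suppose that the argument is near $\Sigma$, with $y\in\Nn$ and $\sigma\in T_y\Nn$. Then $T_y\Nn\cap(T_{\widehat x}\Nn)^\perp=\{0\}$. It follows that $x_0=\Phi(y,\sigma,x_1,\dots,x_k)$ is the unique solution of
\begin{equation}\label{char}
P(y)(x_0-y)=\sigma,\qquad Q(\widehat x)(x_0-\overline x)=0 .
\end{equation}
The key property of $\Phi$ is
\begin{equation}\label{forget}
\partial_{x_j}\Phi=-\frac{\delta_j}{\delta_0}Q(y)P(y)=0\quad\text{on }\Sigma,\qquad j=1,\dots,k.
\end{equation}
Put $\vartheta=2^{-k-2}$. Fix $\varrho>0$ so small that the preceding statements hold on each ball of radius $\varrho$ centered on $\Sigma$, with uniformly bounded derivatives of $\Phi$ and with $|\partial_{x_j}\Phi|\le\vartheta/2$.

We first insert the exact solution. Let $\mathbf a_0^n=(\mu^n,0,\mu^{n-1},\dots,\mu^{n-k})$ and $g^n=\Phi(\mathbf a_0^n)-\mu^n$. For small $\tau$ and $h$,
\begin{equation}\label{defect}
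\norm{g^n}_{W^{1,4}}\le C\tau^k .
\end{equation}
Indeed, $I_h:H^2\to W^{1,4}$ is bounded and $m\in W^{k,\infty}(0,T;H^2)$. By Taylor's formula, both $\sum_j\gamma_j\mu^{n-j}-\mu^n$ and $\tau(\bd\mu^n-I_h\partial_tm(t_n))$ are $O(\tau^k)$ in $W^{1,4}$. By \eqref{prod}--\eqref{chain}, nodal products and smooth compositions are Lipschitz on bounded sets of $W^{1,4}$. With $\widehat\mu^n=\Pi(\sum_j\gamma_j\mu^{n-j})$, it follows that
\[
Q(\widehat\mu^n)\tau\bd\mu^n=Q(\widehat\mu^n)\tau\big(\bd\mu^n-I_h\partial_tm(t_n)\big)+\tau\big(Q(\widehat\mu^n)-Q(\mu^n)\big)I_h\partial_tm(t_n)
\]
is $O(\tau^k)$ in $W^{1,4}$. Multiplication by $-\delta_0^{-1}(P^n+Q(\widehat\mu^n))^{-1}$ gives \eqref{defect}.

For $j<k$, set $\tm^j=m^j$ and $u^j=(F^j)^\top(m^j-M^j)=(F^j)^\top(e^j-\rho^j)$. From \eqref{start}, \eqref{rho}, $|d_tF^j|\le C$ and the multiplication bounds after \eqref{freeze}, we obtain
\begin{equation}\label{ustart}
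\max_{j<k}\norm{u^j}_{i,h}+\tau^{1/2}\max_{1\le j<k}\norm{d_tu^j}_{i-1,h}\le C\eta_i,\qquad i=0,1.
\end{equation}
These starting values stay fixed. Now let $u=(u^n)_{n=k}^N$ be an \emph{arbitrary} sequence in $S_h^q$. Put $\sigma^n=F^nu^n+P^n\rho^n$ for all $n\ge0$. For $n\ge k$, define recursively
\begin{equation}\label{recon}
\mathbf a^n=(\mu^n,\sigma^n,\tm^{n-1},\dots,\tm^{n-k}),\qquad\tm^n=\Phi(\mathbf a^n),\qquad m^n=\Pi(\tm^n),
\end{equation}
and define $\hm^n$ and $v^n$ by \eqref{s1}. As long as $\mathbf a^n$ stays near $\Sigma$, \eqref{char} gives
\begin{equation}\label{rel}
v^n\in T_h(\hm^n),\qquad u^n=(F^n)^\top(\tm^n-M^n).
\end{equation}
Write
\[
e^n=m^n-\mu^n,\qquad\te^n=\tm^n-\mu^n,\qquad\he^n=\hm^n-\mu^n,\qquad\nu^n=\tm^n-m^n .
\]
We measure $u$ by the quantities
\begin{align*}
\epsilon&=\tau+h^{1/2}+\max_{j<k}|e^j|_\infty+\max_{k\le j\le N}\norm{u^j}_{W^{1,4}},\\
U_{i,n}&=\eta_i+\max_{k\le j\le n}\norm{u^j}_{i,h},\qquad i=0,1,\\
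X_n^2&=\eta_1^2+\max_{k\le j\le n}\norm{u^j}_{1,h}^2+\tau\sum_{j=k}^n\big(\norm{d_tu^j}_h^2+\norm{u^j}_{2,h}^2\big).
\end{align*}
In this subsection and the next, \emph{all constants are independent of $u$}.

We call a sequence $(Y^n)$ of nodal functions \emph{controlled} if $|Y^n|\le Y_1^n+Y_2^n$ for nonnegative nodal functions with
\begin{equation}\label{controlled}
\max_n|Y_1^n|_3\le C,\qquad\tau\sum_{j=0}^n|Y_2^j|_2^2\le CX_n^2\quad(k\le n\le N).
\end{equation}
Undefined terms of a sequence are taken to be zero. The class is preserved by sums, by delays $Y^n\mapsto Y^{n-j}$, and by $Y\mapsto Y^*$. By Young's convolution inequality it is also preserved by the averaging
\[
[Y]^n=\sum_{j=0}^n2^{j-n}|Y^j| .
\]

For nonnegative sequences we shall use the implication
\begin{equation}\label{rec}
x^n\le y^n\ \ (n<k),\quad x^n\le y^n+\vartheta\sum_{j=1}^kx^{n-j}\ \ (n\ge k)\qquad\Longrightarrow\qquad x^n\le2[y]^n .
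\end{equation}
It follows by induction from $[y]^{n-j}\le2^j[y]^n$. Note also that $([y]^n)^2\le2[y^2]^n$.

\begin{lemma}\label{reconlem}
There is $\epsilon_0>0$ such that, if $\epsilon\le\epsilon_0$, the recursion \eqref{recon} is well defined, all projections take place in the tubular neighborhood, and the following hold.

{\rm(a)} $|\te^n|_\infty\le C\epsilon$, and $\norm{\te^n}_{i,h}+\norm{e^n}_{i,h}\le CU_{i,n}$ for $i=0,1$.

{\rm(b)} The sequences $(D\tm^n)^2$, $(D\hm^n)^2$, $L\tm^n$, $\nu^n/\tau$ and $v^n$ are controlled.

{\rm(c)} $|Lm^n|_2\le C(1+\max_{j\ge k}\norm{u^j}_{2,h})$.
\end{lemma}
\begin{proof}
Unless indicated otherwise, sums over $j$ run from $1$ to $k$.

\emph{Step 1: proof of {\rm(a)}.} By \eqref{sob} and \eqref{rho}, $|u^n|_\infty+|\sigma^n|_\infty\le C\epsilon$ for all $n$. Suppose that $|\te^j|_\infty\le C_1\epsilon$ for $j<n$, where $C_1\ge1$ is fixed below. If $\epsilon_0$ is small, then for each $z$ the points $\mathbf a^n(z')$ and $\mathbf a_0^n(z')$, $z'\sim z$, lie in one ball of radius $\varrho$ centered on $\Sigma$. So does $\mathbf a^{n-1}(z)$ when $n>k$.

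Integrating $\Phi'$ along the segment from $\mathbf a_0^n$ to $\mathbf a^n$ gives
\[
\te^n=g^n+G_0\sigma^n+\sum_jG_j\te^{n-j},
\]
where $|G_0|\le C$ and $|G_j|\le\vartheta/2$ for $j\ge1$. In addition,
\[
DG_i\le C\Big(1+D\sigma^n+\sum_jD\te^{n-j}\Big),\qquad0\le i\le k.
\]
In particular,
\begin{equation}\label{r0}
|\te^n|\le|g^n|+C|\sigma^n|+\vartheta\sum_j|\te^{n-j}| .
\end{equation}
Since $k\vartheta\le1/2$, this closes the induction, provided we first choose $C_1$ large and then $\epsilon_0$ small. It also shows that all projections take place near $\Nn$.

Next apply \eqref{prod}. The terms containing $DG_i$ contribute at most $C\epsilon$ to the coefficient of $D\te^{n-j}$. For small $\epsilon_0$ we obtain
\begin{equation}\label{r1}
D\te^n\le Dg^n+C\Big(|\sigma^n|+D\sigma^n+\sum_j|\te^{n-j}|\Big)+\vartheta\sum_jD\te^{n-j}.
\end{equation}
We have $\norm{\sigma^n}_{i,h}\le CU_{i,n}$. Take $|\cdot|_2$ in \eqref{r0}, and then in \eqref{r1}. Using \eqref{rec}, \eqref{defect} and \eqref{start} gives (a) for $\te^n$. Finally, $e^n=\Pi(\tm^n)-\Pi(\mu^n)=G\te^n$ with $|G|\le C$ and $DG\le C(1+D\te^n)$. This gives (a) for $e^n$.

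\emph{Step 2: spatial differences.} For $j<k$, \eqref{start} and \eqref{sob} give $|Dm^j|_6+|Lm^j|_3\le C$. For $n\ge k$, \eqref{prod} gives
\begin{align*}
D\sigma^n&\le C(1+Du^n+D\rho^n),\\
|L\sigma^n|&\le C\big(|Lu^n|+Du^n+|L\rho^n|+D\rho^n+|LF^n|+|LP^n|\big).
\end{align*}
Also $|(Du^n)^2|_2\le C\norm{u^n}_{W^{1,4}}^2\le C\epsilon\norm{u^n}_{2,h}$. By \eqref{rho}, both $(D\sigma^n)^2$ and $L\sigma^n$ are therefore controlled, with $|Y_2^n|_2\le C\norm{u^n}_{2,h}$.

Apply the mean value theorem and \eqref{chain} to $\tm^n=\Phi(\mathbf a^n)$:
\begin{align*}
D\tm^n&\le C(1+D\sigma^n)+\vartheta\sum_jD\tm^{n-j},\\
|L\tm^n|&\le C\Big(1+|L\mu^n|+|L\sigma^n|+(D\sigma^n)^2+\sum_j(D\tm^{n-j})^2\Big)+\vartheta\sum_j|L\tm^{n-j}| .
\end{align*}
By \eqref{rec}, first $(D\tm^n)^2$ and then $L\tm^n$ are controlled. In both cases $|Y_2^n|_2\le C\max_{j\ge k}\norm{u^j}_{2,h}$. The claim for $\hm^n$ follows from $D\hm^n\le C\sum_jD\tm^{n-j}$. Part (c) follows from $|Lm^n|\le C|L\tm^n|+C(D\tm^n)^2$.

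\emph{Step 3: temporal differences.} For $1\le j<k$ we have $|d_tm^j|\le C+|d_te^j|$ and $\tau\norm{d_te^j}^2\le C\eta_1^2$. For $n\ge k$ we have $|d_t\sigma^n|\le C(1+|d_tu^n|)$. If $n>k$, comparison of $\Phi(\mathbf a^n)$ with $\Phi(\mathbf a^{n-1})$ gives
\[
|d_t\tm^n|\le C(1+|d_tu^n|)+\vartheta\sum_j|d_t\tm^{n-j}| .
\]
For $n=k$, note that $\sigma^{k-1}=P^{k-1}e^{k-1}$. By \eqref{char},
\[
m^{k-1}=\Phi(\mu^{k-1},\sigma^{k-1},m^{k-1},\dots,m^{k-1}),
\]
and hence $|d_t\tm^k|\le C(1+|d_tu^k|+\sum_{j=1}^{k-1}|d_tm^j|)$. By \eqref{rec}, $d_t\tm^n$ is controlled. Since $\Pi$ is Lipschitz, so are $d_tm^n$ and $\bd m^n$.

Now $v^n=\bd m^n+\delta_0\nu^n/\tau$ and $Q(\hm^n)v^n=0$. The vector $\nu^n$ is normal at $m^n$, and $|m^n-\hm^n|\le C\epsilon$. Therefore
\[
|\nu^n|\le2|Q(\hm^n)\nu^n|\le C\tau|\bd m^n| .
\]
Thus $\nu^n/\tau$ and $v^n$ are controlled.
\end{proof}

\subsection{The error equation}
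Assume $\epsilon\le\epsilon_0$. For $n\ge k$, define the nodal residual $\Lambda^n$ by
\[
\ip{\Lambda^n,w}=b_h(\hm^n;v^n,w)+a_h(\tm^n,w)-\kappa c_h(\hm^n;w)\qquad\forall w\in S_h^\ell .
\]
Testing with nodal basis functions gives $|\Lambda^n|\le C((v^n)^*+|L\tm^n|+(D\hm^n)^2)$. Hence $\Lambda^n$ is controlled. Define $f^n=f^n(u)\in S_h^q$ by
\begin{equation}\label{fdef}
(f^n,\phi)_h=(B_0\bd u^n+u^n,\phi)_h+a_h(u^n,\phi)-\ip{\Lambda^n,P(\hm^n)F^n\phi}\qquad\forall\phi\in S_h^q .
\end{equation}
At each node, $P(\hm^n)F^n$ is close to $F^n$ and so maps $\R^q$ onto $T_{\hm^n}\Nn$. Consequently, \eqref{s2} holds if and only if $u$ solves \eqref{lin} with right-hand side $f(u)$.

\begin{lemma}\label{forcing}
If $\epsilon\le\epsilon_0$, then for $k\le n\le N$,
\begin{align}
\tau\sum_{j=k}^n\norm{f^j}_h^2&\le C\tau\sum_{j=k}^nX_j^2+C\epsilon^2X_n^2,\label{f1}\\
\tau\sum_{j=k}^n\norm{f^j}_{-1,h}^2&\le C\tau\sum_{j=k}^nU_{0,j}^2+C(h^2+X_n^2)X_n^2 .\label{f0}
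\end{align}
\end{lemma}
\begin{proof}
Put $E^n=\tau^k+\sum_{j=0}^k|\te^{n-j}|$. The extrapolation has order $k$ and $\Pi$ is Lipschitz, so $|\he^n|\le CE^n$. By Lemma~\ref{reconlem}(a),
\begin{equation}\label{Ebound}
|E^n|_\infty\le C\epsilon,\qquad|E^n|_2\le CU_{0,n},\qquad|E^n|_6\le CU_{1,n}.
\end{equation}
We claim that there is a nonnegative controlled sequence $Y$ such that, for $i=0,1$,
\begin{equation}\label{claim}
|(f^n,\phi)_h|\le CU_{i,n}\norm\phi_{1-i,h}+Ch\norm{\bd u^n}\norm\phi+\ip{E^nY^n,\phi^*}.
\end{equation}
Write $\doteq$ for equality up to terms bounded in this way. Let $w=F^n\phi\in T_h(\mu^n)$ and $\xi^j=\tm^j-M^j=\te^j-\rho^j$. Then $\norm{\xi^j}_{i,h}\le CU_{i,n}$ for $j\le n$.

\emph{The test function.} Since $|P(\hm^n)w-w|\le C|\he^n||\phi|$ and $\Lambda^n$ is controlled,
\[
\ip{\Lambda^n,P(\hm^n)w}\doteq\ip{\Lambda^n,w}.
\]

\emph{The stiffness term.} Lemma~\ref{comm} and \eqref{rel} give
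\[
a_h(\tm^n,w)=a_h(M^n,w)+a_h(\xi^n,F^n\phi)\doteq a_h(M^n,w)+a_h(u^n,\phi).
\]

\emph{The correction term.} The integrand of $c_h(\hm^n;w)-c_h(\mu^n;w)$ is the sum over $a,b$ of
\[
\big(\nabla\hm_a^n\cdot\nabla\hm_b^n-\nabla\mu_a^n\cdot\nabla\mu_b^n\big)\,I_hA^{ab}(\mu^n)\cdot w
+(\nabla\hm_a^n\cdot\nabla\hm_b^n)\,I_h\big(A^{ab}(\hm^n)-A^{ab}(\mu^n)\big)\cdot w .
\]
Let $z$ be a node of $K$ at which $|\he^n|$ is largest, so that $h\norm{\nabla\he^n}_{L^\infty(K)}\le C|\he^n(z)|$. By \eqref{orth}, the integrand is bounded on $K$ by $C|\he^n(z)|(1+D\hm^n(z)^2)\phi^*(z)$. Hence $c_h(\hm^n;w)\doteq c_h(\mu^n;w)$.

\emph{The mass term.} The same elementwise argument gives $b_h(\hm^n;v^n,w)\doteq b_h(\mu^n;v^n,w)$, because $(v^n)^*$ is controlled. By \eqref{s1} and \eqref{rel},
\[
v^n=\bd M^n+\bd\xi^n-\frac1\tau\sum_{j=1}^k\delta_j\nu^{n-j},\qquad
(F^n)^\top\bd\xi^n=\bd u^n+\frac1\tau\sum_{j=1}^k\delta_j(F^n-F^{n-j})^\top\xi^{n-j}.
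\]
The vector $\nu^{n-j}$ is normal at $m^{n-j}$, and $|\nu^{n-j}|\le|\te^{n-j}|$. Thus
\[
\frac{|P^n\nu^{n-j}|}\tau\le C\big(\tau+|\te^{n-j}|\big)\frac{|\nu^{n-j}|}\tau\le C|\te^{n-j}|\Big(1+\frac{|\nu^{n-j}|}\tau\Big).
\]
Also $|v^n-P^nv^n|\le C|\he^n||v^n|$, since $v^n\in T_h(\hm^n)$. Apply $P^n=F^n(F^n)^\top$ to the formula for $v^n$. We obtain
\[
|v^n-I_h\partial_tm(t_n)-F^n\bd u^n|\le|\bd M^n-I_h\partial_tm(t_n)|+C\sum_{j=1}^k|\xi^{n-j}|+E^nY^n
\]
with $Y$ controlled. Using \eqref{timecons} and \eqref{freeze}, we conclude that
\[
b_h(\hm^n;v^n,w)\doteq b_h(\mu^n;I_h\partial_tm(t_n),w)+(B_0\bd u^n,\phi)_h .
\]

Add these relations. By \eqref{cons}, the three terms that involve only the exact solution sum to $O(h^{s+1-i}\norm\phi_{1-i,h})$. Since also $(u^n,\phi)_h\doteq0$, this proves \eqref{claim}.

Split $Y$ as in \eqref{controlled}. H\"older's inequality and \eqref{Ebound} give
\begin{align*}
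\ip{E^nY^n,\phi^*}&\le\big(|E^n|_6|Y_1^n|_3+|E^n|_\infty|Y_2^n|_2\big)|\phi^*|_2\le C\big(U_{1,n}+\epsilon|Y_2^n|_2\big)\norm\phi_h,\\
\ip{E^nY^n,\phi^*}&\le\big(|E^n|_2|Y_1^n|_3+|E^n|_3|Y_2^n|_2\big)|\phi^*|_6\le C\big(U_{0,n}+U_{1,n}|Y_2^n|_2\big)\norm\phi_{1,h}.
\end{align*}
Moreover, $U_{1,n}\le2X_n$, $h\le\epsilon$, and $\tau\sum_{j=k}^n\norm{\bd u^j}^2\le CX_n^2$ by \eqref{ustart}. Take suprema over $\phi$ in \eqref{claim}, square, and sum. The case $i=1$ gives \eqref{f1}, and the case $i=0$ gives \eqref{f0}.
\end{proof}

\subsection{Proof of \eqref{H1}}
For $u$ with $\epsilon\le\epsilon_0$, let $\mathcal Su$ be the solution of \eqref{lin} with right-hand side $f(u)$ and the fixed starting values. The map $\mathcal S$ is continuous. By Lemma~\ref{linear} with $i=1$, \eqref{ustart} and \eqref{f1},
\begin{equation}\label{self}
X_n(\mathcal Su)^2\le C_*\Big(\eta_1^2+\tau\sum_{j=k}^nX_j(u)^2+\epsilon^2X_n(u)^2\Big),
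\end{equation}
where $C_*$ is independent of $u$, $h$ and $\tau$. Enlarging $C_*$, we may assume that the solution of \eqref{lin} with $f=0$ satisfies $X_N^2\le C_*\eta_1^2$. The set
\[
\mathcal B=\big\{u:\ X_n(u)^2\le2C_*\eta_1^2\exp(4C_*t_n)\ \text{ for }k\le n\le N\big\}
\]
is then a nonempty, convex and compact subset of a finite-dimensional space.

Let $u\in\mathcal B$. We can bound $\norm{u^n}_{2,h}$ either by one term of the sum in $X_n$ or by an inverse estimate. This gives
\begin{equation}\label{minbound}
\norm{u^n}_{2,h}\le C\min\{\tau^{-1/2},h^{-1}\}(\tau^k+h^s)\le C(\tau^{k-1/2}+h^{s-1})\le C,\qquad n\ge k.
\end{equation}
By \eqref{sob} and \eqref{start}, it follows that $\epsilon\le C(\tau+h)^{1/4}$ on $\mathcal B$. Choose $\tau_0$ and $h_0$ so that $\epsilon\le\epsilon_0$ and $C_*(\tau+\epsilon^2)\le1/4$ on $\mathcal B$. This imposes no relation between $\tau$ and $h$. Since
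\[
\tau\sum_{j=k}^n\exp(4C_*t_j)\le\Big(\tau+\frac1{4C_*}\Big)\exp(4C_*t_n),
\]
estimate \eqref{self} shows that $\mathcal S$ maps $\mathcal B$ into itself.

By Brouwer's theorem, $\mathcal S$ has a fixed point $u\in\mathcal B$. The functions rebuilt from it satisfy \eqref{s1}--\eqref{s3}, and all their projections are well defined. By Lemma~\ref{solv} and induction on $n$, they are the numerical solution. Lemma~\ref{reconlem}(a) gives $\norm{e^n}_{1,h}\le C\eta_1$. Adding the interpolation error proves \eqref{H1}.

\subsection{Proof of \eqref{L2}}
The fixed point satisfies $X_N\le C\eta_1$. Apply Lemma~\ref{linear} with $i=0$, and use \eqref{ustart} and \eqref{f0}:
\[
U_{0,n}^2+\tau\sum_{j=k}^n\norm{u^j}_{1,h}^2\le C\eta_0^2+C\tau\sum_{j=k}^nU_{0,j}^2+C(h^2+\eta_1^2)\eta_1^2 .
\]
Since $s\ge1$, we have $h\eta_1\le\eta_0$ and $\eta_1^2\le2\eta_0$. For small $\tau_0$, the discrete Gronwall inequality yields
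\begin{equation}\label{final}
U_{0,N}^2+\tau\sum_{j=k}^N\norm{u^j}_{1,h}^2\le C\eta_0^2 .
\end{equation}
Lemma~\ref{reconlem}(a) and the interpolation estimate now give \eqref{L2}. This proves Theorem~\ref{main}.\qed

\section{Energy decay and sharpness}\label{sec5}
\subsection{Proof of Corollary \ref{energy}}
Testing \eqref{s2} with $\tau v^n=\tm^n-m^{n-1}$ gives
\[
\tfrac12a_h(\tm^n,\tm^n)+\tfrac12\tau^2a_h(v^n,v^n)+\alpha\tau\norm{v^n}_h^2=\tfrac12a_h(m^{n-1},m^{n-1}).
\]
Since $v^n$ is tangent at $m^{n-1}$, we have $|\nu^n|\le C\tau^2|v^n|^2$ at each node. Lemma~\ref{reconlem}(c) and \eqref{minbound} give $|Lm^n|_2\le C$. Using $\norm v_{L^4}\le C\norm v^{1/4}\norm v_{H^1}^{3/4}$ and Young's inequality, we find
\begin{align*}
\tfrac12a_h(m^n,m^n)-\tfrac12a_h(\tm^n,\tm^n)&\le-\ip{Lm^n,\nu^n}\le C\tau^2\norm{v^n}_{L^4}^2\\
&\le\tfrac12\tau^2a_h(v^n,v^n)+C\tau^2\norm{v^n}_h^2 .
\end{align*}
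Add the two relations and take $C\tau\le\alpha/2$.\qed

\subsection{Proof of Theorem \ref{sharp}(i)}
Let $m\equiv y$ and $b=\alpha+\mathrm i\beta$. By \eqref{angle}, connectedness and symmetry, $\arg\delta$ takes every value in $(-(\pi-\theta_k),\pi-\theta_k)$ on the open unit disc. Since $|\arg b|>\theta_k$, there are $x_0>0$ and $0<|\zeta_0|<1$ with
\[
b\,\delta(\zeta_0)+x_0=0 .
\]
Let $\lambda_h\simeq h^{-2}$ be the largest eigenvalue of $-\Lap$, and take $\tau=x_0/\lambda_h$.

We use the norm $\tn f=h^{-d/2}\norm f_h$, which satisfies $|f|_\infty\le C\tn f$. The forms $h^{-d}b_h$ and $\tau h^{-d}a_h$ are uniformly bounded in it. Let $F=(f_1,y\times f_1)$, where $f_1\perp y$ is a unit vector. In this proof, put $u^n=F^\top e^n$ and identify $\R^2$ with $\mathbb C$.

Suppose that the scheme is defined up to step $N$ and that $\tn{e^n}\le c_0$ for all $n$, where $c_0$ is small. Fix $n\ge k$ and let $\omega=\sum_{j=1}^k\tn{u^{n-j}}$. Since $|e^j|\le2|u^j|$ at the nodes,
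\[
\tn{\he^n}\le C\omega,\qquad\tau h^{-d}|c_h(\hm^n;w)|\le C\omega^2\tn w .
\]
Testing \eqref{s2} with $v^n$ gives $\tn{\tau v^n}+\tn{\te^n}\le C\omega$. Hence $\tn{u^n-F^\top\te^n}\le C\omega^2$.

Now test \eqref{s2} with $P(\hm^n)F\phi$, which differs from $F\phi$ by $O(\omega\tn\phi)$, and multiply by $\tau h^{-d}$. Since $F$ is constant, we obtain
\[
b\sum_{j=0}^k\delta_ju^{n-j}-\tau\Lap u^n=O(\omega^2)\quad\text{in the norm }\tn\cdot .
\]
For $V^j=(u^{j+k-1},\dots,u^j)$, with the Euclidean product norm, this reads
\[
V^{j+1}=\mathcal GV^j+O(\tn{V^j}^2).
\]
In an orthonormal eigenbasis of $\Lap$, the operator $\mathcal G$ is block diagonal with uniformly bounded $k\times k$ blocks. Its spectral radius $R$ satisfies $1<|\zeta_0|^{-1}\le R\le C$. The Schur form of the blocks gives $\norm{\mathcal G^j}\le C(j+1)^{k-1}R^j$.

Choose $V^0$ to be an eigenvector for an eigenvalue of modulus $R$, with $\tn{V^0}=h^{p'}$. Take the starting values $m^j=(1-|u^j|^2)^{1/2}y+Fu^j$. For large $p'$ they satisfy \eqref{start} and $|e^j|_\infty\le h^p$. If $\tn{V^j}\le2h^{p'}R^j$ for all $j<n$, then
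\[
\tn{V^n-\mathcal G^nV^0}\le C\sum_{j<n}(n-j)^{k-1}R^{n-1-j}(h^{p'}R^j)^2\le C_2(h^{p'}R^n)^2 .
\]
By induction, $\frac12h^{p'}R^n\le\tn{V^n}\le2h^{p'}R^n$ as long as $C_2h^{p'}R^n\le1/2$. The last such $n$ is $O(|\log h|)$, whereas $N\simeq h^{-2}$. At this index, $\tn{V^n}\ge(4C_2R)^{-1}\ge c_1$, with $c_1>0$ independent of $c_0$ and $h$. This contradicts $\tn{V^n}\le Cc_0$ when $c_0$ is small.\qed

\subsection{Proof of Theorem \ref{sharp}(ii)}
The function $\psi$ solves the heat equation with Neumann conditions. Hence $m$ is a smooth solution, with $\A(m)=\psi_x^2m$. Theorem~\ref{main} applies with $s=2$ and $\eta_0\le2h^3$. In its proof we may use the frame with columns $m^\perp=(-\sin\psi,\cos\psi,0)$ and $(0,0,1)$. We first show that the corrector \eqref{chi} satisfies
\begin{equation}\label{chilow}
\norm{(F^n)^\top\chi^n}_{H^1}\ge ch^2\qquad\text{for all }n.
\end{equation}

On an element with midpoint $x_K$, write $x=x_K+hy/2$. The nodes are $y=\pm1,\pm\frac13$. Let $\phi=(\phi_1,0)$, where $\phi_1=y^3-y$ on every element. Then $\phi\in S_h^2$ and $\norm\phi_{H^1}\le C/h$. The finite element function $w=F^n\phi$ satisfies, at time $t_n$,
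\begin{align*}
m(x)\cdot w(x)&=\sum_z\varphi_z(x)\phi_1(z)\sin\big(\psi(x)-\psi(z)\big)\\
&=\frac h2\psi_x(x_K)(y^2-1)\Big(y^2-\frac19\Big)+O(h^2).
\end{align*}
Here we used that the interpolation error of the monic quartic $y\phi_1$ is the node polynomial. The mean of that polynomial over $[-1,1]$ is $-8/135$. Therefore
\[
\Gamma(w)=(\A(m),w)=-\frac{4h}{135}\int_0^\pi\psi_x^3\,\mathrm dx+O(h^2)=\frac{16}{405}\exp(-3t_n)\,h+O(h^2).
\]
Lemma~\ref{comm}, \eqref{chi} and $\norm{\chi^n}\le Ch^3$ give $a_h((F^n)^\top\chi^n,\phi)=-\Gamma(w)+O(h^2)$. This proves \eqref{chilow}.

By \eqref{final}, some $n\ge k$ satisfies $\norm{u^n}_{H^1}\le Ch^3$. For this $n$,
\[
(F^n)^\top\te^n=(F^n)^\top\chi^n+u^n+(F^n)^\top(R_hm-I_hm)(t_n).
\]
The last two terms are $O(h^3)$ in $H^1$, because $r=3$. At the nodes, $(F^n)^\top(e^n-\te^n)=O(|\te^n|^2)$. The $H^1$ norm of this difference is at most $Ch^{-1}|\te^n|_\infty\norm{\te^n}=o(h^2)$.

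Thus $\norm{e^n}_{H^1}\ge ch^2$, and the inverse estimate gives $\norm{e^n}\ge ch^3$. The interpolation errors of $m$ are $O(h^3)$ in $H^1$ and $O(h^4)$ in $L^2$, so the assertion follows.\qed

\section{Conclusion}\label{sec6}
Normalized tangent plane methods converge at the optimal rates in $L^2$ and $H^1$, uniformly in time and with no coupling of $\tau$ and $h$. The result covers unstructured meshes, consistent and lumped mass, general compact targets, the LLG equation and all zero-stable BDF methods. With mass lumping or the correction term, it holds for every polynomial degree. The damping threshold is sharp, and so is the order barrier for the uncorrected method.

The analysis retains the assumptions of a quasi-uniform mesh, a convex domain and a smooth solution. It does not decide the borderline case $\arctan(|\beta|/\alpha)=\theta_k$.

\appendix
\section{Proof of Lemma \ref{ritz}}\label{appA}
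Write $\mathcal E(f,g)=a_h(f,g)-(\nabla f,\nabla g)$, and let $g=R_hf-I_hf$. By \eqref{quad} and interpolation estimates,
\[
a_h(g,g)+\norm g^2=(f-I_hf,g)_{H^1}-\mathcal E(I_hf,g)\le Ch^j\norm f_{H^{j+1}}\norm g_{H^1}.
\]
This gives the $H^1$ bound in \eqref{ritzest}.

Let $\psi-\Delta\psi=f-R_hf$ with Neumann conditions, so that $\norm\psi_{H^2}\le C\norm{f-R_hf}$. Then
\[
\norm{f-R_hf}^2=(f-R_hf,\psi-I_h\psi)_{H^1}+\mathcal E(R_hf,I_h\psi)\le Ch^{j+1}\norm f_{H^{j+1}}\norm\psi_{H^2}.
\]
For the last term we used \eqref{quad}, together with
\[
\norm{(I-\mathscr P_{r-1})\nabla R_hf}\le Ch^j\norm f_{H^{j+1}},\qquad\norm{(I-\mathscr P_0)\nabla I_h\psi}\le Ch\norm\psi_{H^2}.
\]
This proves \eqref{ritzest}.

Given $f\in S_h$, define $g\in S_h$ by $(g,\phi)=a_h(f,\phi)+(f,\phi)$ for all $\phi\in S_h$. Then $\norm g\le C\norm f_{2,h}$. Moreover $f=R_h\psi$, where $\psi-\Delta\psi=g$ with Neumann conditions. Since $d\le3$,
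\[
\norm f_{W^{1,6}}\le Ch^{-d/3}\norm{R_h\psi-I_h\psi}_{H^1}+\norm{I_h\psi}_{W^{1,6}}\le C\norm\psi_{H^2}\le C\norm f_{2,h}.
\]
The rest of \eqref{sob} follows from H\"older's inequality and $W^{1,4}\subset L^\infty$.

Finally, let $f\in H^3\subset W^{1,\infty}\cap W^{2,3}$ with $\partial_{\mathbf n}f=0$. The bounds for $|I_hf|_\infty$ and $|DI_hf|_\infty$ follow from the Lipschitz continuity of $f$. By \eqref{quad} with $p=3$ and an inverse estimate,
\[
\ip{LI_hf,\phi}=\mathcal E(I_hf,\phi)+(\nabla(I_hf-f),\nabla\phi)-(\Delta f,\phi)\le C\norm f_{W^{2,3}}\norm\phi_{L^{3/2}} .
\]
Duality gives the bound for $|LI_hf|_3$.\qed

\section{Proof of Lemma \ref{frame}}\label{appB}
The frame has to be compatible with the Neumann condition, so that $LF^n$ is bounded up to the boundary. Let $\mathscr A$ be the algebra of smooth functions on $\overline\Omega\times[0,T]$ whose normal derivative vanishes on every face of $\Omega$. It contains $1$ and $t$.

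For $x_0\in\overline\Omega$, take a smooth radial bump centered at $x_0$ whose support meets only those closed faces that contain $x_0$. On these faces $(x-x_0)\cdot\mathbf n=0$, so the bump belongs to $\mathscr A$. Thus $\mathscr A$ separates points. By the Stone--Weierstrass theorem, it is dense in $C(\overline\Omega\times[0,T])$.

The bundle $m^*T\Nn$ over the compact convex set $\overline\Omega\times[0,T]$ is trivial. If $\beta\ne0$, it is trivial as a complex bundle, with $J(m)$ acting as $\mathrm i$. Choose a continuous orthonormal frame, or a continuous unitary frame when $\beta\ne0$. Approximate it uniformly by a matrix field $G$ with entries in $\mathscr A$. Apply the real, respectively complex, Gram--Schmidt process to the columns of $P(m)G$. If the approximation is close enough, all denominators stay away from zero.

For $\beta=0$, let $F$ consist of the resulting vectors and put $B_0=\alpha I$. For $\beta\ne0$, list the resulting vectors and their images under $J(m)$ as
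\[
F=(f_1,J(m)f_1,\dots,f_{q/2},J(m)f_{q/2}).
\]
Then $B_0=F^\top B(m)F$ is block diagonal with blocks $\left(\begin{smallmatrix}\alpha&-\beta\\\beta&\alpha\end{smallmatrix}\right)$.

In both cases $F=\Theta(m,G)$, where $\Theta$ is smooth near the compact range of $(m,G)$ and can be extended with bounded derivatives. Hence $F$ is Lipschitz. By Lemma~\ref{ritz}, $\mu^n$ and $I_hG(t_n)$ are regular. By \eqref{chain}, so is $F^n=\Theta(\mu^n,I_hG(t_n))$.\qed

\section{Proof of Lemma \ref{linear}}\label{appC}
It suffices to treat $n=N$. After complexification, diagonalize $B_0$ and $I-\Lap$ unitarily. Each coefficient satisfies
\[
b\,\bd y^n+\lambda y^n=g^n,\qquad b\in\{\alpha\pm\mathrm i\beta\},\quad\lambda\ge1 .
\]
We prove that
\begin{equation}\label{scalar}
\tau\sum_{n=k}^N\big(|d_ty^n|^2+\lambda^2|y^n|^2\big)\le C\Big(\tau\sum_{n=k}^N|g^n|^2+\lambda|y^{k-1}|^2+\tau\sum_{j=1}^{k-1}|d_ty^j|^2\Big).
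\end{equation}

By \eqref{angle} and \eqref{sector}, $b\,\delta(\zeta)$ lies, for $|\zeta|\le1$, in a closed sector of half-angle less than $\pi$ around the positive real axis. Therefore
\[
|b\,\delta(\zeta)/\tau+\lambda|\ge c\big(|\delta(\zeta)|/\tau+\lambda\big)\ge c\big(|1-\zeta|/\tau+\lambda\big),\qquad|\zeta|\le1 .
\]
Suppose first that the starting values vanish. Extend $g$ by zero and continue the recursion beyond $N$. The generating functions satisfy
\[
\sum_ny^n\zeta^n=\big(b\,\delta(\zeta)/\tau+\lambda\big)^{-1}\sum_ng^n\zeta^n,
\]
and Parseval's identity gives \eqref{scalar}.

In general, put $x^j=y^j$ for $j<k$ and $x^n=(1+\lambda\tau)^{-(n-k+1)}y^{k-1}$ for $n\ge k$. Then $d_tx^n=-\lambda x^n$ for $n\ge k$, and
\[
\tau\sum_{n\ge k}\big(|d_tx^n|^2+\lambda^2|x^n|^2\big)\le\lambda|y^{k-1}|^2 .
\]
The sequence $y-x$ has zero starting values and right-hand side $g^n-b\,\bd x^n-\lambda x^n$. Since $\bd x^n$ is a fixed combination of $d_tx^n,\dots,d_tx^{n-k+1}$, estimate \eqref{scalar} follows from the first case.

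Finally, $\lambda(|y^n|^2-|y^{n-1}|^2)\le2\tau\lambda|y^n||d_ty^n|$. Hence $\lambda\max_{k\le n\le N}|y^n|^2$ is also bounded by the right side of \eqref{scalar}. Multiply by $\lambda^{i-1}$ and sum over the eigenbasis.\qed

\end{document}
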